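\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Whitney Theorem for Graph Curve Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the graphs whose graph curve matroid is identically self-dual: they are the graphs that become trivalent when their bridges are deleted. This removes the trivalence hypothesis from a theorem of Geiger, K\"uhn and Vlad. We then determine when two such graphs give the same matroid. Apart from bridges, this happens exactly when they are related by three explicit moves, which reconnect edge cuts of size two, three and four. In particular, a cyclically $5$-edge-connected trivalent graph is determined up to isomorphism by its graph curve matroid.
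\end{abstract}

\maketitle

\section{Introduction}

Whitney's $2$-isomorphism theorem \cite{Whi} describes all graphs with a given graphic matroid by a short list of moves. In this paper we prove a theorem of the same kind for a matroid that comes from algebraic geometry and has the vertices of a graph as its ground set.

A simple, $3$-connected trivalent graph $G$ of genus $g$ is the dual graph of a union of $2g-2$ lines in $\mathbb P^{g-1}$, called a graph curve \cite{BE}. Geiger, Hashimoto, Sturmfels and Vlad \cite{GHSV} studied the matroid $M_G$ of a generic hyperplane section of this curve. They showed that it is \emph{identically self-dual} (ISD), meaning that its set of bases is closed under complementation. Their computations also showed that different graphs can give the same matroid.

Geiger, K\"uhn and Vlad \cite{GKV} found a combinatorial definition of this \emph{graph curve matroid} that applies to every graph. They proved that, for a connected trivalent graph, $M_G$ is ISD exactly when $G$ is $2$-edge-connected \cite[Theorem~4.5]{GKV}, and asked what happens without trivalence. Our first result answers this question.

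\begin{customthm}{\ref{thm:isd}}
For an arbitrary graph $G$, the matroid $M_G$ is identically self-dual if and only if deleting all bridges of $G$ leaves a trivalent graph.
\end{customthm}

The harder question, raised in \cite{GHSV} and again in \cite[Section~5]{GKV}, is which graphs share a matroid. The closest earlier result is a sufficient condition: a $2$-switch between two components preserves the matroid \cite[Proposition~5.1]{GKV}. It gives no information about $3$-edge-connected graphs. We add two moves (Definition~\ref{def:moves}). A \emph{twist} reconnects a $3$-edge cut arbitrarily. A \emph{flip} turns over one side of a $4$-edge cut, much like Conway mutation of a knot, and is allowed only when certain disjoint paths are absent on both sides. Our main result is that this list is complete.

\begin{customthm}{\ref{thm:main}}
Two bridgeless trivalent graphs on the same vertex set have the same graph curve matroid if and only if they are related by a sequence of $2$-switches, twists and flips.
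\end{customthm}

Together, the two theorems describe all graphs, of any degrees, with a given ISD graph curve matroid. They imply that $M_G$ determines a trivalent graph $G$, and hence its graph curve, when $G$ is cyclically $5$-edge-connected, or cyclically $4$-edge-connected with crossing number other than one (Corollary~\ref{cor:torelli}). Cyclic $4$-edge-connectivity alone is not enough (Example~\ref{ex:flip}). We also note that classical results settle the representability question of \cite{GKV}. We do not treat the isomorphism problem for graph curve matroids that are not ISD.

Section~\ref{sec:isd} classifies the self-dual graph curve matroids. Section~\ref{sec:moves} identifies the edge cuts that the matroid detects and introduces the moves. Section~\ref{sec:prime}, the core of the paper, deals with cyclically $4$-edge-connected graphs. Section~\ref{sec:main} deduces the main theorem and its consequences.

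\section{Self-Duality for Arbitrary Graphs}\label{sec:isd}

Graphs are finite and may have loops and parallel edges. Two graphs on the same vertex set are equal if all edge multiplicities agree. For matroid terminology, see \cite{Ox}.

Let $G=(V,E)$ be a graph and $A\subseteq V$. We write $G[A]$ for the induced subgraph, $\delta(A)$ for the set of edges with at least one end in $A$, and $d(A)=d_G(A)$ for the number of edges with exactly one end in $A$. Let $r^*$ be the rank function of the cographic matroid of $G$. The function $f(A)=r^*(\delta(A))-1$ is increasing and submodular. A set $I\subseteq V$ is independent in the \emph{graph curve matroid} $M_G$ if $|A|\le f(A)$ for all non-empty $A\subseteq I$ \cite[Section~2.1]{GKV}. We denote the rank function of $M_G$ by $\rho$. Disjoint unions of graphs give direct sums of matroids.

For connected $G$ we have $f(A)=|\delta(A)|-|A|-\omega$, where $\omega$ is the number of components of $G[V-A]$ \cite[Lemma~3.2 and the remark after it]{GKV}. Since $2|\delta(A)|=\sum_{v\in A}\deg v+d(A)$, this can be written as
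\begin{equation}\label{eq:f}
2f(A)=\sum_{v\in A}(\deg v-2)+\sum_K\bigl(d(K)-2\bigr),
\end{equation}
where $K$ runs over the components of $G[V-A]$.

\begin{lemma}\label{lem:tight}
Suppose that $M_G$ is loopless and $A\neq\emptyset$. Then $\rho(A)\le f(A)$. Equality holds if $|A|\ge2$ and the restriction $M_G|A$ is connected.
\end{lemma}
\begin{proof}
A basis $I$ of $A$ is non-empty, so $|I|\le f(I)\le f(A)$. In particular, $|S\cap I|\le\rho(S)\le f(S)$ for all non-empty $S\subseteq A$. Call $S$ tight if $|S\cap I|=f(S)$. By submodularity, the union of two intersecting tight sets is tight. Every fundamental circuit $C$ of $I$ in $M_G|A$ is tight, because $f(C)\le|C|-1$. If $M_G|A$ is connected and $|A|\ge2$, these circuits cover $A$ and can be ordered so that each after the first meets an earlier one. Hence $A$ is tight.
\end{proof}

For $A,B\subseteq V$, put $\sigma_B(A)=|A\cap B|-|A-B|$.

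\begin{proposition}\label{prop:bases}
Let $G$ be trivalent and $2$-edge-connected. Then $B$ is a basis of $M_G$ if and only if $|B|=|V|/2$ and
\begin{equation}\label{eq:bases}
|\sigma_B(A)|\le d(A)-2\qquad\text{for all }\emptyset\ne A\subsetneq V.
\end{equation}
In particular, $M_G$ is ISD.
\end{proposition}
\begin{proof}
By \eqref{eq:f}, we have $f(\{v\})=1$ for every vertex $v$, and $f(V)=|V|/2$. Thus $M_G$ is loopless of rank at most $|V|/2$. Let $|B|=|V|/2$. Then $B$ is independent exactly when $|A\cap B|\le f(A)$ for all non-empty $A$. By \eqref{eq:f}, this says
\[
\sigma_B(A)\le\sum_K\bigl(d(K)-2\bigr).
\]
These inequalities follow from \eqref{eq:bases}, since $\sigma_B(A)=-\sum_K\sigma_B(K)$. Conversely, for $A\ne V$ the right side is at most $d(A)-2$, and applying this to $A$ and $V-A$ gives \eqref{eq:bases}.

It remains to find one such set $B$. By Robbins' theorem \cite{Rob}, $G$ has a strongly connected orientation. Let $B$ consist of the vertices of indegree two. All other vertices have indegree one, so $\sigma_B(A)$ is the number of edges entering $A$ minus the number leaving it. Hence $\sigma_B(V)=0$ and \eqref{eq:bases} holds.
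\end{proof}

The last assertion is the result of \cite{GKV}. Matroids defined by inequalities of the form \eqref{eq:bases} go back to Frank and Tardos \cite{FT}.

\begin{theorem}\label{thm:isd}
For an arbitrary graph $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $M_G$ is identically self-dual.
\item $M_G$ is loopless and has rank at most $|V|/2$.
\item Deleting all bridges of $G$ leaves a trivalent graph.
\end{enumerate}
\end{theorem}
\begin{proof}
A bridge is a loop of the cographic matroid, and deleting it does not change $f$. So we may assume that $G$ is bridgeless. Then (c) implies (a) by Proposition~\ref{prop:bases}, and (a) clearly implies (b).

Assume (b). A vertex $v$ of degree at most two has $r^*(\delta(\{v\}))\le1$ and would be a loop of $M_G$, so all degrees are at least three. Let $S$ be a connected component of $M_G$. If $|S|=1$, then $2\rho(S)>|S|$. Otherwise we apply Lemma~\ref{lem:tight} and \eqref{eq:f} in the component of $G$ containing $S$. As every $d(K)$ is at least two, we get
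\[
2\rho(S)=2f(S)\ge\sum_{v\in S}(\deg v-2)\ge|S|.
\]
Summing over $S$ and using $2\rho(V)\le|V|$, we find that equality holds for every $S$. Thus all degrees equal three.
\end{proof}

For completeness, we record the answer to the representability question.

\begin{proposition}
Every graph curve matroid is representable over every infinite field.
\end{proposition}
\begin{proof}
Represent the cographic matroid by vectors $q_e$, and let $L_v$ be the span of the $q_e$ with $e\in\delta(\{v\})$. Loops of $M_G$ can be ignored. Over a purely transcendental extension, choose a generic hyperplane $W$ and then generic vectors $p_v\in L_v\cap W$. By Rado's theorem \cite[Section~11.2]{Ox}, the vectors $(p_v)_{v\in I}$ are independent exactly when $\dim\sum_{v\in A}(L_v\cap W)\ge|A|$ for all $A\subseteq I$. By Lov\'asz's theorem on Dilworth truncation \cite{Lov}, this dimension is the minimum of $\sum_if(A_i)$ over the partitions of $A$ into non-empty sets $A_i$. So the $p_v$ represent $M_G$. As the field is infinite, the transcendentals can be specialized.
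\end{proof}

\section{Locked Sets and Moves}\label{sec:moves}

In this section, $G$ is trivalent and $3$-edge-connected unless stated otherwise. We call a subgraph \emph{$2$-connected} if it is $2$-edge-connected and has at least two vertices. As degrees are at most three, such a subgraph has no cut vertex. If $|A|\ge2$ and $G[A]$ is not $2$-connected, then $A$ splits into non-empty sets $A_1,A_2$ joined by at most one edge, so that
\begin{equation}\label{eq:split}
d(A_1)+d(A_2)\le d(A)+2.
\end{equation}
In particular, $G[A]$ is $2$-connected whenever $|A|\ge2$ and $d(A)=3$.

\subsection{What the Matroid Detects}

\begin{definition}
A set $A\subseteq V$ is \emph{locked} if $G[A]$ and $G[V-A]$ are both $2$-connected.
\end{definition}

The name is borrowed from Chaourar \cite{Cha}, who uses it for sets that define facets of a matroid base polytope. We construct locked sets by the following lemma.

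\begin{lemma}\label{lem:extend}
Given two disjoint $2$-connected subgraphs of $G$, some locked set contains the first and avoids the second.
\end{lemma}
\begin{proof}
Enlarge their vertex sets to disjoint sets $A,A'$ that induce $2$-connected subgraphs, with $A\cup A'$ maximal. A component of the rest of $G$ would send at least three edges to $A\cup A'$, hence two to the same set. A path through that component could then be added to this set. So $A\cup A'=V$.
\end{proof}

Put $\lambda(A)=2\rho(A)-|A|$. This is the maximum of $\sigma_B(A)$ over all bases $B$. By Proposition~\ref{prop:bases}, we have $\lambda(A)=\lambda(V-A)\le d(A)-2$ for $\emptyset\ne A\subsetneq V$. Moreover, $\lambda(A)\le\lambda(A_1)+\lambda(A_2)$ for every partition of $A$ into two non-empty sets, and $M_G|A$ is disconnected exactly when equality holds for one of them. If $M_G|A$ is connected, then $\rho(A)=f(A)$, and \eqref{eq:f} becomes
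\begin{equation}\label{eq:lambda}
\lambda(A)=\sum_K\bigl(d(K)-2\bigr).
\end{equation}

\begin{lemma}\label{lem:detect}
The matroid $M_G$ is connected. For $\emptyset\ne A\subsetneq V$, the following hold.
\begin{enumerate}[(a)]
\item $\lambda(A)=d(A)-2$ if $G[A]$ and $G[V-A]$ are connected.
\item $A$ is locked if and only if $M_G|A$ and $M_G|(V-A)$ are connected and have at least two elements each.
\item $d(A)=3$ if and only if $\lambda(A)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $G[A]$ is connected, allowing $A=V$. Order the components $A_1,\dots,A_k$ of $M_G|A$ so that, for $i\ge2$, the set $E_i$ of edges between $A_i$ and $U_i=A_1\cup\dots\cup A_{i-1}$ is non-empty. Submodularity of $r^*$ gives
\[
f(U_i\cup A_i)\le f(U_i)+f(A_i)+1-r^*(E_i).
\]
By $3$-edge-connectivity, $r^*(E_i)\ge\min(|E_i|,2)$. Hence $f(A)\le\sum_if(A_i)=\rho(A)$, and so $f(A)=\rho(A)$. With \eqref{eq:f}, this proves (a). If $G[A]$ is $2$-connected and $k\ge2$, then $|E_k|\ge2$ gives $f(A)<\rho(A)$, which is impossible. This proves that $M_G$ is connected, as well as the forward direction of (b).

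For the converse in (b), equation \eqref{eq:lambda} gives $\lambda(V-A)\ge\sum_K\lambda(K)$. Since $M_G|(V-A)$ is connected, there is only one $K$, and $\lambda(A)=d(A)-2$. A splitting as in \eqref{eq:split} would give $\lambda(A_1)+\lambda(A_2)\le\lambda(A)$. So $G[A]$ is $2$-connected, and by symmetry so is $G[V-A]$.

Finally, $\lambda(A)$ is the sum of $\lambda$ over the components of $M_G|A$, and each term in \eqref{eq:lambda} is positive. Thus $\lambda(A)\ge1$, and equality forces $d(A)=3$. The bound $\lambda(A)\le d(A)-2$ completes (c).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $G$ and $H$ be $3$-edge-connected trivalent graphs on $V$. Then $M_G=M_H$ if and only if $d_G(A)=d_H(A)$ for every set $A$ that is locked in $G$ or in $H$.
\end{proposition}
\begin{proof}
Necessity follows from Lemma~\ref{lem:detect}. For sufficiency, it is enough to show that, when $|B|=|V|/2$, the inequalities \eqref{eq:bases} for locked sets imply all the others. The inequality for $A$ is automatic if $A$ or $V-A$ is a single vertex. Any other set that is not locked splits as in \eqref{eq:split}, possibly after complementation. Then $d(A_i)<d(A)$, and the inequalities for $A_1$ and $A_2$ imply the one for $A$. We conclude by induction on $d(A)$.
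\end{proof}

\subsection{The Three Moves}

Let $d(X)=4$ and $Y=V-X$. We write the edges of the cut as $x_iy_i$ for $1\le i\le4$, and call the $x_i\in X$ the \emph{terminals} of $X$. They need not be distinct. We say that $X$ \emph{realizes} the pairing $ij|kl$ if $G[X]$ has vertex-disjoint paths from $x_i$ to $x_j$ and from $x_k$ to $x_l$. Otherwise $X$ \emph{misses} it. Paths of length zero are allowed, and we refer to such a pair of paths as a \emph{linkage} $x_ix_j|x_kx_l$.

A set $A$ \emph{crosses} $X$ if the four \emph{corners} $X\cap A$, $X-A$, $Y\cap A$, $Y-A$ are non-empty. If a locked set crosses $X$, then it contains two edges of the cut, its complement contains the other two, and all corners are connected. So the resulting pairing is realized by both $X$ and $Y$. Conversely, a pairing realized on both sides gives two disjoint cycles, and hence a locked set. No locked set crosses a set $X$ with $d(X)=3$.

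\begin{definition}\label{def:moves}
We consider the following moves on bridgeless trivalent graphs.
\begin{enumerate}[(a)]
\item A \emph{$2$-switch} replaces edges $a_1b_1$, $a_2b_2$ in different components by $a_1a_2$, $b_1b_2$. We use the same name for the inverse move.
\item A \emph{twist} replaces a cut $x_1y_1,x_2y_2,x_3y_3$ of a $3$-edge-connected component, with the $x_i$ on one side, by the edges $x_iy_{\pi(i)}$ for a permutation $\pi$.
\item A \emph{flip} applies to a $4$-edge cut of a $3$-edge-connected component whose side $X$ misses $13|24$ and whose side $Y$ misses $14|23$. It replaces the cut by $x_1y_2$, $x_2y_1$, $x_3y_4$, $x_4y_3$.
\end{enumerate}
\end{definition}

The permutation $(12)(34)$ fixes all three pairings, so the inverse of a flip is a flip.

\begin{proposition}\label{prop:moves}
All three moves preserve the graph curve matroid. Twists and flips preserve $3$-edge-connectivity.
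\end{proposition}
\begin{proof}
For $2$-switches this is \cite[Proposition~5.1]{GKV}. Let $H$ arise from a $3$-edge-connected graph $G$ by a twist or flip at $X$. We claim that $d_G(A)=d_H(A)$ whenever $A$ is locked in $H$ or $d_H(A)\le2$.

If $A$ does not cross $X$, then $A$ or $V-A$ induces the same subgraph in $G$ and $H$, and the claim follows from trivalence. In particular, every corner of a crossing set has $d_H\ge3$. Suppose now that $A$ crosses $X$ and $d_H(A)\le2$. If $m$ edges of $H$ join opposite corners, then summing $d_H$ over the corners gives
\[
12\le2d_H(X)+2d_H(A)-2m.
\]
So the move is a flip, $m=0$, and each corner has $d_H=3$. Each corner is therefore connected and meets exactly two edges of the cut. The move is also a flip, with $m=0$ and corners of this kind, if $A$ is locked in $H$ and crosses $X$.

In both cases $A$ defines a pairing realized by $X$ and by $Y$, which must be $12|34$. Up to complementation, $A$ contains $x_1,x_2,y_1,y_2$ and avoids $x_3,x_4,y_3,y_4$. The claim follows.

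Hence $H$ is $3$-edge-connected. By symmetry, $d_G$ and $d_H$ also agree on the locked sets of $G$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Prime Graphs}\label{sec:prime}

We call a $3$-edge-connected trivalent graph \emph{prime} if $d(A)\ge4$ whenever $A$ and $V-A$ both have at least two vertices. This is cyclic $4$-edge-connectivity, with the theta graph, $K_4$ and $K_{3,3}$ included. By Lemma~\ref{lem:detect}~(c), primeness depends only on the matroid. This section proves the following result.

\begin{theorem}\label{thm:prime}
If $G$ and $H$ are prime graphs with $M_G=M_H$, then $H$ is obtained from $G$ by flips.
\end{theorem}

There is only one prime graph on a given set of two or four vertices. On six vertices every prime graph is a copy of $K_{3,3}$. There, exchanging the labels of two adjacent vertices is a flip, and these transpositions generate all permutations.

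For the rest of the section, we fix $G$ and $H$ as in the theorem with $|V|\ge8$. Both graphs are simple, and they have the same locked sets. Unless stated otherwise, graph-theoretic terms refer to $G$. A vertex of a locked set has at least two of its three neighbors in that set, so
\begin{equation}\label{eq:meet}
\text{if $A,A'$ are locked, each vertex of $A\cap A'$ has an $H$-neighbor in $A\cap A'$.}
\end{equation}
We use this to recover edges, in the spirit of Tutte's use of non-separating cycles \cite{Tut}.

\subsection{Patches}

If $d(X)=4$ and $|X|>2$, then $G[X]$ is $2$-connected by \eqref{eq:split} and primeness. So its four terminals are distinct, and by Menger's theorem $X$ misses at most one pairing.

\begin{definition}
A \emph{patch} is a set $X$ with $d(X)=4$ and $|X|>2$ that misses a pairing. We number its cut so that it misses $13|24$, and put $Y=V-X$. The patch is \emph{M\"obius} if, possibly after rotating the indices, either
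\begin{enumerate}[(i)]
\item $X$ is locked and $Y$ misses $14|23$, or
\item $Y=\{y_1,y_2\}$, with $y_3=y_1$ and $y_4=y_2$.
\end{enumerate}
\end{definition}

We need the two paths theorem of Seymour \cite{Sey} and Thomassen \cite{Tho}, in the form of \cite[(2.4)]{RST}: \emph{let $x_1,\dots,x_4$ be distinct vertices of a graph with no linkage $x_1x_3|x_2x_4$. If every set of at least two vertices that avoids the $x_i$ has at least four neighbors outside it, then the graph can be drawn in a disc with $x_1,\dots,x_4$ on the boundary in this order.}

The hypothesis holds for a patch $X$. Indeed, if such a set $S$ had at most three neighbors, then adding those neighbors with two or more edges to $S$ would give a subset of $X$ with $d\le3$. We fix such a drawing of $G[X]$. The terminals divide its outer cycle into four paths $S_{12},S_{23},S_{34},S_{41}$, called the \emph{sides}. We identify faces with their boundary cycles.

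\begin{lemma}\label{lem:faces}
Let $X$ be a patch that is locked or M\"obius, and let $F$ be an inner face of $G[X]$.
\begin{enumerate}[(a)]
\item $F$ is an induced cycle. It meets each side, and each other inner face, in a single edge or not at all. Edges of $F$ on consecutive sides meet at the common terminal.
\item $F$ is locked.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Gamma$ be the plane graph obtained by contracting $Y$ to a vertex in the outer face. It has one new face for each side. It is $3$-edge-connected, and each of its $3$-edge cuts consists of the edges at a vertex of $X$. By planar duality, two faces share at most one edge, and the edges shared by three pairwise adjacent faces meet at a vertex of $X$. By trivalence, two faces through a vertex of $X$ share an edge at that vertex. These facts give (a), since a chord of $F$ would be parallel to an edge of $F$.

(b) Suppose that the vertices of $\Gamma-F$ split into two non-empty sets joined by at most one edge. Color each vertex of $F$ by the set containing its neighbor outside $F$. Both colors occur, so two edges of $F$ have ends of different colors. Let $F',F''$ be the other faces on these edges. The paths $F'-F$ and $F''-F$ both join the two sets, so they share the unique edge $e$ between them. Then $F,F',F''$ are pairwise adjacent, and so $e$ has an end on $F$. This is a contradiction.

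Thus $\Gamma-F$ is connected and bridgeless. If $G[Y]$ is $2$-connected, then so is $G-F$. In case (ii), we must also check that $y_1y_2$ lies on a cycle of $G-F$. If $F$ met all four sides, then $G[X]$ would be a $4$-cycle by (a), contrary to $|V|\ge8$. So $F$ avoids a side, and this side forms the required cycle with $y_1y_2$.
\end{proof}

A \emph{junction} of a patch is a pair of edges of an inner face that lie on opposite sides. It is a $2$-edge cut of $G[X]$. Write it as $aa',bb'$, with $a,b$ in one part and $a',b'$ in the other. \emph{Switching} the junction replaces these edges by $ab',ba'$.

\begin{lemma}\label{lem:junction}
Let $X$ be a patch that is locked or M\"obius.
\begin{enumerate}[(a)]
\item $H[X]$ arises from $G[X]$ by switching some pairwise disjoint junctions. In particular, $X$ has the same terminals in $G$ and $H$.
\item If $X$ is locked and $Y$ realizes $12|34$, then no junction on $S_{12}$ and $S_{34}$ is switched. The same holds for $14|23$ and the other two sides.
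\end{enumerate}
\end{lemma}
\begin{proof}
(a) An inner face $F$ is locked, so $H[F]$ is $2$-connected and has as many edges as $G[F]$. Hence it is a cycle. By \eqref{eq:meet}, it contains every edge that $F$ shares with another inner face, that is, every edge of $F$ not on a side. We now use Lemma~\ref{lem:faces}~(a).

If $F$ has no junction, it has at most two edges on sides, and they are adjacent. This forces $H[F]=G[F]$. If $F$ meets exactly two opposite sides, then $H[F]$ contains the two paths left by removing the junction. If $F$ meets exactly three sides, the same is true: its edges on sides form a path of length three, whose two inner vertices must be adjacent in $H[F]$. Two paths can be closed to a cycle in only two ways, which differ by the switch. If $F$ meets all sides, it is a $4$-cycle, and each other $4$-cycle on its vertices arises by switching one junction.

Thus $H[X]$ contains a graph obtained from $G[X]$ by switching junctions. It has no further edges, because $d_H(X)\ge4$.

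(b) By Lemma~\ref{lem:extend}, some locked set $A$ crosses $X$, contains $S_{12}$ and avoids $S_{34}$. Its corners are connected in both graphs. So $Z=A\cap X$ and $V-Z$ are connected in both, and $d_G(Z)=d_H(Z)$ by Lemma~\ref{lem:detect}~(a). Switching $aa',bb'$ lowers $d(Z)$ only if $Z\cap\{a,a',b,b'\}$ is $\{a,b'\}$ or $\{b,a'\}$. This cannot happen, since $G[Z]$ is connected and the junction is a cut of $G[X]$. Switching a junction on $S_{12}$ and $S_{34}$ raises $d(Z)$ by two, so no such junction is switched.
\end{proof}

\begin{proposition}\label{prop:moebius}
If $G$ has a M\"obius patch $X$, then $H$ is obtained from $G$ by flips.
\end{proposition}
\begin{proof}
We induct on the number of edges of $G[X]\cup G[Y]$ that are not in $H$. Suppose that this number is positive. In case (i) the roles of $X$ and $Y$ are symmetric, and in case (ii) we have $H[Y]=G[Y]$ because $d_H(Y)=4$. So we may assume that a junction of $X$ is switched. We may also assume that it lies on $S_{41}$ and $S_{23}$. This follows from Lemma~\ref{lem:junction}~(b) in case (i), and by rotating the indices in case (ii).

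Let the junction consist of $aa'$ on $S_{41}$ and $bb'$ on $S_{23}$. It splits $X$ into parts $X_1\ni x_1,x_2,a,b$ and $X_2\ni x_3,x_4,a',b'$. Then
\begin{equation}\label{eq:nolink}
G[X_1]\text{ has no linkage }x_1b|x_2a,\qquad G[X_2]\text{ has no linkage }x_3a'|x_4b',
\end{equation}
since either would extend along the two sides to a linkage $x_1x_3|x_2x_4$.

Number the edges leaving $X_1$ in the order $x_1y_1,x_2y_2,bb',aa'$. By \eqref{eq:nolink}, $X_1$ misses $13|24$. Its complement misses $14|23$, because a linkage $y_1a'|y_2b'$ would contain a linkage $y_1y_4|y_2y_3$ in $Y$ or $x_3a'|x_4b'$ in $X_2$. So we may flip at $X_1$. This switches the junction and replaces $x_1y_1,x_2y_2$ by $x_2y_1,x_1y_2$. By \eqref{eq:nolink}, the new graph has no linkage $x_2x_3|x_1x_4$ inside $X$. Hence $X$ is still M\"obius, and the induction hypothesis applies.

It remains to treat the case $G[X]=H[X]$ and $G[Y]=H[Y]$. In case (i), both sides realize $12|34$, so some locked set separates $x_1,x_2,y_1,y_2$ from $x_3,x_4,y_3,y_4$. Therefore $H$ matches $\{x_1,x_2\}$ to $\{y_1,y_2\}$ and $\{x_3,x_4\}$ to $\{y_3,y_4\}$. Suppose that exactly one of these two matchings differs from that of $G$. Then the linkages $x_1x_4|x_2x_3$ and $y_1y_3|y_2y_4$ form two disjoint cycles in $H$. The resulting locked set shows that $Y$ realizes $14|23$ in $G$, a contradiction. So $H$ is $G$ or its flip at $X$.

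In case (ii), $G$ has no disjoint cycles through $y_1$ and $y_2$, so no locked set separates these vertices. Hence their neighborhoods in $H$ pair the terminals of $X$ in a way that $X$ misses. This pairing is $13|24$, and again $H$ is $G$ or its flip at $X$.
\end{proof}

\subsection{Necklaces}

We now assume that $G$ has no M\"obius patch, and show that $G=H$. For every locked patch $X$, both $X$ and its complement realize $12|34$ and $14|23$. So Lemma~\ref{lem:junction} gives
\begin{equation}\label{eq:rigid}
G[X]=H[X]\qquad\text{for every locked patch $X$ of $G$.}
\end{equation}
To reach the other edges, we study minimal locked sets through a given edge.

\begin{lemma}\label{lem:three}
Let $s,s'$ be distinct vertices of degree two in a $2$-connected graph of maximum degree at most three, and let $T$ be a set of three other vertices. Then some path from $s$ to $s'$ is disjoint from some path joining two vertices of $T$.
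\end{lemma}
\begin{proof}
Take a cycle through $s$ and $s'$, and a shortest path to it from each vertex of $T$. None of these paths ends at $s$ or $s'$, so two of them end inside the same arc between $s$ and $s'$. Join these two along that arc, and use the other arc for $s$ and $s'$.
\end{proof}

A \emph{necklace} is a locked set partitioned into at least two \emph{beads}, arranged in a cycle by \emph{string edges}. There is one string edge from each bead to the next, and there are no other edges between beads. Each bead is either a single vertex or a \emph{large} bead. A large bead is a locked patch with no linkage $ss'|tt'$, where $s,s'$ are the terminals on string edges and $t,t'$ are the other two. Thus a single bead sends one edge out of the necklace, and a large bead sends two.

\begin{lemma}\label{lem:necklace}
Let $e$ be an edge of $G$ and $x$ a vertex not on $e$. Then some set that contains the ends of $e$ and avoids $x$ is a necklace in both $G$ and $H$, with the same beads.
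\end{lemma}
\begin{proof}
Let $A$ be a minimal locked set that contains the ends of $e$ and avoids $x$. If there is none, put $A=V-\{x\}$. In both cases $G[A]$ is $2$-connected. So the $2$-edge-connected components $R_1,\dots,R_m$ of $G[A]-e$ form a chain joined by bridges, which $e$ closes to a cycle.

Let $R$ be one of these components with more than one vertex. Let $s,s'$ be the two vertices where the cycle enters and leaves $R$, and let $T$ be the set of vertices of $R$ with a neighbor outside $A$. No path from $s$ to $s'$ in $R$ is disjoint from a path in $R$ joining two vertices of $T$. Otherwise the first path extends to a cycle through $e$ in $A$, the second forms a $2$-connected subgraph with $V-A$, and Lemma~\ref{lem:extend} contradicts the choice of $A$. By Lemma~\ref{lem:three}, $|T|\le2$. Since $d(A)\ge3$, we have $m\ge2$. Now primeness gives $d(R)=|T|+2\ge4$. So $R$ is a patch that misses the required pairing.

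If $A=V-\{x\}$, then $d(A)=3$ and $|V|\ge8$ imply that $A$ consists of one such patch and one further vertex. That patch is M\"obius of type (ii), which we excluded. So $A$ is locked, each of the patches is locked, and $A$ is a necklace in $G$.

A locked proper subset of $A$ does not contain both ends of $e$, and hence lies in a large bead. So the large beads are exactly the maximal locked proper subsets of $A$. Choose an edge $e'$ of $H[A]$ between two different beads. Then $A$ is a minimal locked set containing the ends of $e'$. The same argument shows that $A$ is a necklace in $H$, with the same large beads.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $A$ be a necklace in both $G$ and $H$, with the same beads. A vertex of $A$ has a $G$-neighbor outside $A$ if and only if it has an $H$-neighbor outside $A$.
\end{lemma}
\begin{proof}
This is clear for single beads. Let $X$ be a large bead whose string edges in $G$ are at $x_1,x_3$. By \eqref{eq:rigid}, and since $X$ misses only one pairing, its string edges in $H$ are at $x_1,x_3$ or at $x_2,x_4$. We assume the latter and derive a contradiction.

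Put $B=V-A$, and let $y_i$ and $z_i$ be the neighbors of $x_i$ outside $X$ in $G$ and $H$, respectively. Then
\[
y_1,y_3,z_2,z_4\in A-X\qquad\text{and}\qquad y_2,y_4,z_1,z_3\in B.
\]
A locked set crossing $X$ contains all or none of $x_i,y_i,z_i$, for each $i$. Such sets exist for both $12|34$ and $14|23$, so $y_1\notin\{z_2,z_4\}$. Let $R$ be the bead containing $y_1$. Note that distinct edges leaving $A$ have distinct ends in $B$.

Suppose first that $R=\{y_1\}$. Since $d(A)\ge4$, there is a third bead following $X$ and $R$. Let $b,b'\in B$ be neighbors of $y_1$ and of this third bead. By Menger's theorem, after exchanging the indices $2$ and $4$ if necessary, $G[B]$ has a linkage $by_2|b'y_4$. Combine it with $x_1x_2|x_3x_4$ in $X$. We obtain a cycle through $x_1,x_2,y_1$ and a disjoint $2$-connected subgraph containing $x_3,x_4$ and all beads other than $X$ and $R$. A locked set containing the first and avoiding the second contains $z_2$. Hence $z_2=y_1$, a contradiction.

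So $R$ is large, with terminals $s=y_1,s',t,t'$. Let $b,b'\in B$ be the neighbors of $t,t'$. By Menger's theorem, we can name them so that $G[B]$ has a linkage $by_2|b'y_4$. Combine this linkage first with $st|s't'$ and $x_1x_2|x_3x_4$, and then with $st'|s't$ and $x_1x_4|x_2x_3$. Each time we add all remaining beads to the cycle through $s'$. Lemma~\ref{lem:extend} gives locked sets $C$ and $C'$ that avoid all beads other than $X$ and $R$, such that
\begin{align*}
C&\text{ contains }x_1,x_2,s,t,b,y_2&&\text{and avoids }x_3,x_4,s',t',b',y_4,\\
C'&\text{ contains }x_1,x_4,s,t',b',y_4&&\text{and avoids }x_2,x_3,s',t,b,y_2.
\end{align*}
Now $z_2\in C-C'$, so $z_2$ lies in $R$. It is a terminal of $R$ by \eqref{eq:rigid}, and therefore $z_2=t$. If $G[B]$ also had a linkage $b'y_2|by_4$, the same argument would give $z_2=t'$. So it has none.

Exchanging the indices $1$ and $3$ shows that $z_2$ also lies in the bead containing $y_3$. Hence $A=X\cup R$, and $B$ is a locked patch with terminals $b,b',y_2,y_4$. By \eqref{eq:rigid}, $z_1$ is one of these four vertices. But $z_1$ lies in $C\cap C'$, which contains none of them.
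\end{proof}

\begin{proposition}\label{prop:rigid}
If $G$ has no M\"obius patch, then $G=H$.
\end{proposition}
\begin{proof}
Call a neighbor of a vertex \emph{common} if it is a neighbor in both graphs. We first show that no vertex $u$ has exactly two common neighbors. Suppose that its neighbors are $b,c,w$ in $G$ and $b,c,a$ in $H$, with $a\ne w$. Lemma~\ref{lem:necklace} gives a necklace $A$ that contains $u,w$ and avoids $a$. As $H[A]$ is $2$-connected, $b,c\in A$. So $u$ has a neighbor outside $A$ in $H$ but not in $G$, contrary to Lemma~\ref{lem:outside}. With \eqref{eq:rigid}, it follows that every vertex of a locked patch has three common neighbors.

If $G\ne H$, then some vertex $u$ has two $G$-neighbors $p,q$ that are not $H$-neighbors. None of $p,u,q$ lies in a locked patch. Take a necklace $A$ that contains $u,p$ and avoids the third $G$-neighbor of $u$. Then $p,u,q$ are consecutive single beads. A locked $4$-cycle is a patch, so $d(A)\ge5$. Hence there are distinct vertices $b,b'\notin A$ adjacent to the first and the last bead of the chain $A-\{p,u,q\}$.

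Apply Lemma~\ref{lem:three} in $G[V-A]$ to $b,b'$ and the three neighbors of $p,u,q$. We get a $2$-connected subgraph containing $A-\{p,u,q\}$ and a disjoint cycle through $u$. So some locked set $A'$ satisfies $u\in A\cap A'\subseteq\{p,u,q\}$. By \eqref{eq:meet}, $p$ or $q$ is an $H$-neighbor of $u$, a contradiction.
\end{proof}

Propositions~\ref{prop:moebius} and~\ref{prop:rigid} together prove Theorem~\ref{thm:prime}.

\section{Graphs with the Same Matroid}\label{sec:main}

\begin{theorem}\label{thm:main}
Two bridgeless trivalent graphs $G$ and $H$ on the same vertex set satisfy $M_G=M_H$ if and only if they are related by a sequence of $2$-switches, twists and flips.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:moves}. Conversely, let $M_G=M_H$. A component with a $2$-edge cut can be split into two by a $2$-switch, so we may assume that all components of $G$ and $H$ are $3$-edge-connected. By Lemma~\ref{lem:detect}, their vertex sets are the components of the matroid. It therefore suffices to relate $3$-edge-connected graphs $G$ and $H$ by twists and flips. We induct on $|V|$.

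If $G$ is prime, then so is $H$, and Theorem~\ref{thm:prime} applies. Otherwise, choose $A$ with $d_G(A)=3$ and $|A|,|V-A|\ge2$. Then $d_H(A)=3$ by Lemma~\ref{lem:detect}~(c). Contracting $A$ to a vertex gives smaller $3$-edge-connected trivalent graphs $G/A$ and $H/A$. Since $G[A]$ is $2$-connected, a subset of $V-A$ that is locked in $G/A$ is locked in $G$, and likewise for $H$. Proposition~\ref{prop:criterion} now gives $M_{G/A}=M_{H/A}$. By induction, twists and flips transform $G/A$ into $H/A$.

These moves remain valid when the contracted vertex is replaced by $G[A]$. For flips, we must check that a missed pairing is still missed. Extend the two paths of a linkage by their cut edges. Each extended path that meets $A$ uses two of the three edges leaving $A$. So at most one of them meets $A$, and the paths stay disjoint under contraction.

We can thus arrange that $G[V-A]=H[V-A]$ without changing $G[A]$. In the same way we arrange that $G[A]=H[A]$. A final twist at $A$ gives $H$.
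\end{proof}

Relabeling the vertices gives the corresponding statement for isomorphic matroids. By Theorem~\ref{thm:isd}, allowing the insertion and deletion of bridges extends it to all graphs with an ISD matroid.

\begin{corollary}\label{cor:torelli}
Let $G$ be a cyclically $4$-edge-connected trivalent graph with at least eight vertices, and let $H$ be any graph with $M_H=M_G$.
\begin{enumerate}[(a)]
\item If $G$ is planar or has crossing number at least two, then $H=G$. In particular, $G$ and $M_G$ have the same automorphisms.
\item If $G$ is cyclically $5$-edge-connected, then $H\cong G$.
\end{enumerate}
\end{corollary}
\begin{proof}
Deleting the bridges of $H$ does not change its matroid, which is connected. So $H$ is $2$-edge-connected, and it is trivalent by Theorem~\ref{thm:isd}. A $2$-edge cut would disconnect the matroid, so $H$ is prime by Lemma~\ref{lem:detect}~(c).

(a) By Proposition~\ref{prop:rigid}, it suffices to show that a M\"obius patch $X$ forces crossing number one. The disc drawings of $G[X]$ and $G[Y]$ can be joined with a single crossing. In a plane drawing, the four edges of the cut would have a cyclic order, and both sides would miss the pairing of opposite edges. But $X$ misses only $13|24$, which $Y$ realizes.

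(b) Every $4$-edge cut has a side with two vertices. A flip at such a cut either changes nothing or exchanges the labels of these two vertices.
\end{proof}

The next example shows that flips are needed even up to isomorphism.

\begin{example}\label{ex:flip}
Let $T$ consist of the paths $u_1u_2u_3$, $v_1v_2v_3$ and $u_1w_1w_3u_3$ and the three edges $u_iv_i$. It is planar, with $w_3,v_3,v_1,w_1$ in this order on the outer face. Take $T$, a primed copy $T'$ and an edge $pq$, and add the edges $pv_1'$ and $qw_1'$. Complete this graph in two ways:
\[
G:\ w_3w_3',\ v_3v_3',\ v_1q,\ w_1p,\qquad\qquad H:\ w_3v_3',\ v_3w_3',\ v_1p,\ w_1q.
\]
Number the edges leaving $T$ in $G$ as listed. By planarity of $T$ and $T'$, the side $T$ misses $13|24$ and the other side misses $14|23$. So $H$ is a flip of $G$, and $M_G=M_H$.

The graph $G$ arises from the M\"obius ladder on ten vertices by inserting $u_1u_3$, $u_2v_2$ and their primed copies. Each insertion subdivides two disjoint edges and joins the new vertices, an operation that preserves primeness. Hence $G$ and $H$ are prime. In both graphs, the vertices on $4$-cycles are the $u_i,v_i,u_i',v_i'$. They induce a connected subgraph of $G$ but not of $H$, so $G\not\cong H$.
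\end{example}

\begin{remark}
The census in \cite{GHSV} reports $2,4,12,45$ matroids for the $3$-connected trivalent graphs of genus $4,5,6,7$. A count by hand using Theorem~\ref{thm:main} recovers the first three numbers, but gives $46$ in genus $7$. The table sorts these classes by the orders of the prime graphs obtained by contracting the sides of $3$-edge cuts.
\[
\begin{array}{c|ccccccc}
\text{orders}&12&10,4&8,6&8,4,4&6,6,4&6,4,4,4&4,4,4,4,4\\\hline
\text{classes}&18&9&2&8&2&4&3
\end{array}
\]
We have not compared this count with the data files of \cite{GHSV}, and no result above depends on it.
\end{remark}

\end{document}
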